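\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\MG}{{\mathfrak M}_{\Omega,G}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Short Proof of Local Existence for the Extremal K\"ahler Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a K\"ahler class $\Omega$ on a closed complex manifold, and a maximal
compact group $G$ of automorphisms. Simanca proved that every $G$-invariant
metric in $\Omega$ is the starting point of a unique short time solution of the
extremal flow, a non-local heat equation whose stationary points are the
extremal metrics. We deduce this theorem from linear Schauder theory by a
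single contraction argument. The logarithm of the volume ratio is treated as a
separate unknown, so that each step of the iteration consists of a linear heat
equation, a Poisson equation and an integration in time. We also show that the
Ricci curvature is unbounded along any solution of finite lifespan.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the theorem of Simanca \cite{si} that the
extremal K\"ahler flow has a unique solution for a short time. We rewrite the
flow as a pair of equations, each of which is linear once the metric is frozen,
and solve the two in turn. The only analysis required is the classical
Schauder theory of scalar equations of second order.

The flow descends from Hamilton's Ricci flow \cite{ha}, which Cao \cite{cao}
used to construct K\"ahler-Einstein metrics. Even after normalization, the
Ricci flow preserves a K\"ahler class only if $c_1$ is a multiple of it. For an
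arbitrary class $\Omega$, and metrics invariant under a maximal compact group
$G$ of automorphisms, Simanca proposed the equation
$$\partial_t\om_t=-\rho_t+\Pi_t\rho_t\, .$$
Here $\rho_t$ is the Ricci form, and $\Pi_t\rho_t$ is the cohomologous form
whose trace is the projection of the trace of $\rho_t$ onto the real holomorphy
potentials. The stationary points are Calabi's extremal metrics \cite{ca1}. The
main result of \cite{si} is local existence and uniqueness for every
$G$-invariant initial metric in $\Omega$. It is Theorem \ref{main} below, where
the solution is shown to be smooth up to $t=0$, and unique in a class that
contains the one used in \cite{si}.

The obstacle is that $\Pi_t$ is not a local operator. Simanca linearizes the
equation and solves the resulting pseudo-differential Cauchy problem by one
fixed point argument. Following Kato \cite{ka}, he then inverts an auxiliary
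non-linear elliptic operator, and runs a second fixed point argument among
paths with prescribed Taylor coefficients at $t=0$. Chen and Zheng \cite{cz}
treat the closely related pseudo-Calabi flow, for initial potentials that are
only $C^{2,\alpha}$. They too solve a non-local linearized problem first, by a
contraction and energy estimates, and then make a second contraction in spaces
of continuous maximal regularity. Guan \cite{gu} outlined an argument for a
third flow of this kind; see the account in \cite[\S 1]{cz}.

In the proof given here no non-local parabolic problem has to be solved. The
function $F=\log(\om_t^n/\om_0^n)$ satisfies an ordinary heat equation, whose
coefficients and source depend pointwise on at most two derivatives of the
K\"ahler potential $\vp$. We do not recover $\vp$ from $F$ through the
Monge-Amp\`ere equation, but through its time derivative, which is a Poisson
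equation for $\dot\vp$. Integrating $\dot\vp$ then supplies both a small
factor for the contraction and the regularity in time that Schauder theory
demands of the coefficients.

Several ingredients are borrowed. Splitting a scalar curvature equation into
two second order equations for $\vp$ and $F$ is basic to the work of Chen and
Cheng \cite{cc}. For the pseudo-Calabi flow, the heat equation for $F$ is
recorded by Zhang \cite{zh} and is used for a priori estimates by Cheng and
Tian \cite{ct}, who take local existence from \cite{cz}. Treating a derived
quantity as an independent unknown, and recovering its definition afterwards,
is a known device \cite{ra,cm}, which \cite{si} applies to $\dot\vp$. Lemma
\ref{fm} is due to Futaki and Mabuchi \cite{fm}. Our contribution is the
iteration (\ref{S}), and the observation that it closes in the standard
H\"older spaces.

In \S\ref{pot} we fix notation and compute the projection of the scalar
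curvature; in \S\ref{red} we derive the heat equation for $F$; in \S\ref{lin}
we list the linear estimates and define the iteration. The theorem is proved
in \S\ref{loc}, and is followed there by the curvature criterion for a finite
lifespan. We close with some remarks on the scope of the argument.

\section{Invariant metrics and holomorphy potentials}\label{pot}
Let $(M,J)$ be a closed connected complex manifold of dimension $n$, with a
K\"ahler class $\Omega$ and a maximal compact subgroup
$G\subset{\rm Aut}(M,J)$. We write $\MG$ for the set of smooth $G$-invariant
K\"ahler forms in $\Omega$, and fix $\om\in\MG$. {\it All functions in this
note are real and $G$-invariant.} A K\"ahler potential is a function $\vp$ with
$\om_\vp=\om+i\ddb\vp>0$. The Ricci form, scalar curvature and volume form of
$\om_\vp$ are $\rho_\vp$, $s_\vp$ and $d\mu_\vp$; the subscript is dropped when
$\vp=0$. Our conventions are
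$$\tr_\vp\eta=\frac{n\,\eta\wedge\om_\vp^{n-1}}{\om_\vp^n}\, ,\qquad
s_\vp=2\tr_\vp\rho_\vp\, ,\qquad \Delta_\vp f=\tr_\vp(i\ddb f)\, .$$
Thus $\Delta_\vp$ is $\frac12\,{\rm div}\,{\rm grad}$, which is $-\frac12$
times the Laplacian of \cite{si}.

Let ${\mathcal H}_\vp$ be the space of real holomorphy potentials, the
functions whose $\om_\vp$-gradient is a real holomorphic vector field. Let
$\pi_\vp$ be the orthogonal projection onto it in $L^2(d\mu_\vp)$. The
function $\pi_\vp s_\vp$ turns out to depend locally on $\vp$.

\begin{lemma}\label{fm}
Set $\theta=\pi s$ and $X=\nabla\theta$. For every K\"ahler potential $\vp$ of
class $C^4$,
$$\pi_\vp s_\vp=\theta+\tfrac12X\vp\, ,$$
and the $\om_\vp$-gradient of this function is $X$.
\end{lemma}

{\it Proof}. If $h\in{\mathcal H}$ and $Y=\nabla h$, the flow of $JY$ preserves
$J$ and $\om$. The holomorphic isometries of $\om$ form a compact group that
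contains $G$, and so equals $G$. Hence this flow preserves $\vp$, and Cartan's
formula gives $\iota_{JY}(i\ddb\vp)=-\frac12d(Y\vp)$. As $\iota_{JY}\om=-dh$,
the function $h_\vp=h+\frac12Y\vp$ has $\om_\vp$-gradient $Y$. Exchanging the
two metrics, we see that $h\mapsto h_\vp$ maps ${\mathcal H}$ onto
${\mathcal H}_\vp$.

For $h,k\in{\mathcal H}$ and any path of potentials, integration by parts gives
$$\frac{d}{dt}\int h_\vp k_\vp\, d\mu_\vp=\int\Big(\tfrac12\langle
d(h_\vp k_\vp),d\dot\vp\rangle_\vp+h_\vp k_\vp\,\Delta_\vp\dot\vp\Big)
d\mu_\vp=0\, .$$
In particular $\int h_\vp\theta_\vp\,d\mu_\vp$ and $\int h_\vp\,d\mu_\vp$ do
not depend on $\vp$. Neither do the average scalar curvature $\bar s$ and the
Futaki invariant $\int h_\vp(s_\vp-\bar s)\,d\mu_\vp$ (see \cite{fu,ca2} for
smooth $\vp$; the $C^4$ case follows by approximation). Therefore
$$\int h_\vp(s_\vp-\theta_\vp)\,d\mu_\vp=\int h(s-\theta)\,d\mu=0$$
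for all $h\in{\mathcal H}$, which says that $\pi_\vp s_\vp=\theta_\vp$. \qed

\section{Reduction of the evolution equation}\label{red}
By definition, $\Pi_\vp\rho_\vp$ is the form $\rho_\vp+i\ddb f$ whose
$\om_\vp$-trace is $\frac12\pi_\vp s_\vp$. The extremal flow starting at $\om$
is
\begin{equation}\label{flow}
\partial_t\om_\vp=-\rho_\vp+\Pi_\vp\rho_\vp\, ,\qquad \om_{\vp(0)}=\om\, .
\end{equation}
By a {\it solution} on $[0,T]$ we mean a path of K\"ahler potentials in
$C^0([0,T];C^4)\cap C^1([0,T];C^{2,\alpha})$, for some $\alpha\in(0,1)$, that
satisfies (\ref{flow}). We always normalize it by $\int\vp\,d\mu=0$, which
leaves the metrics unchanged and makes $\vp(0)=0$. The potentials in \cite{si}
lie in $C^0([0,T];L^2_{2k+2})\cap C^1([0,T];L^2_{2k})$ with $2k>n+2$, so they
have this regularity by the Sobolev embedding theorem.

Define
$$F(\vp)=\log\frac{\om_\vp^n}{\om^n}\, ,\qquad
b(\vp)=\tfrac12\theta+\tfrac14X\vp-\tr_\vp\rho\, .$$
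Differentiating the determinant, and using $\rho_\vp=\rho-i\ddb F(\vp)$
together with Lemma \ref{fm}, we find that along any path
\begin{equation}\label{id}
\partial_tF(\vp)=\Delta_\vp\dot\vp\, ,\qquad
\Delta_\vp F(\vp)+b(\vp)=\tfrac12(\pi_\vp s_\vp-s_\vp)\, .
\end{equation}
These two functions are the traces of the two sides of (\ref{flow}). Both sides
are $i\ddb$-exact, and such a form vanishes if its trace does. So the flow
equation is equivalent to
\begin{equation}\label{heat}
\partial_tF(\vp)=\Delta_\vp F(\vp)+b(\vp)\, .
\end{equation}

\section{The linear equations}\label{lin}
Given $\alpha\in(0,1)$ and a function $f$ on $M\times[0,T]$, we use the metric
$\om$ to define
$$|f|_k=\sum_{j\le k}\sup_t\|\nabla^jf(t)\|_{C^\alpha(M)}\, ,\qquad
\|f\|_k=|f|_k+\sum_{j\le k}\sup_{t\ne t'}
\frac{\|\nabla^jf(t)-\nabla^jf(t')\|_{C^0(M)}}{|t-t'|^{\alpha/2}}\, .$$
Let $E^k$ be the Banach space with norm $\|\cdot\|_k$; thus $E^0$ is the usual
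parabolic H\"older space. We call $\psi\in E^2$ {\it admissible} if
$\om_\psi>0$ on $M\times[0,T]$. If $w$ is a continuous path in $C^2(M)$, the
definitions give at once
\begin{equation}\label{int}
\Big\|\int_0^tw\Big\|_2\le(T+T^{1-\alpha/2})\,|w|_2\le2\sqrt T\,|w|_2
\qquad\text{for }T\le1\, .
\end{equation}
Note that the right side involves no regularity in time.

We use four textbook facts. Constants may always depend on $(M,J,\om)$ and on
the indices $k$ and $\alpha$. By uniqueness, invariant data in (P) and (E)
have invariant solutions.

\begin{itemize}
\item[(P)] If $\psi$ is admissible and $f\in E^0$, the problem
$\dot u=\Delta_\psi u+f$, $u(0)=0$, has a unique classical solution, and
$$\|u\|_2+\|\dot u\|_0\le C\|f\|_0\, .$$
Here $C$ depends only on upper bounds for $T$, $\|\psi\|_2$ and $\tr_\psi\om$.
If $\psi\in E^{k+2}$ and $f\in E^k$, then $u\in E^{k+2}$. (See
\cite[Chapters 8 and 9]{kr}, or \cite[\S2]{hu} for closed manifolds. The last
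assertion follows from the estimate by taking difference quotients in space.)
\smallskip

\item[(E)] If $\psi\in C^{k+2,\alpha}(M)$ is a K\"ahler potential, then
$$A_\psi w=\Delta_\psi w+\int_Mw\,d\mu$$
is an isomorphism $C^{k+2,\alpha}(M)\to C^{k,\alpha}(M)$. Its inverse is
bounded in terms of upper bounds for $\|\psi\|_{C^{k+2,\alpha}}$ and
$\tr_\psi\om$. (The maximum principle shows that $A_\psi$ is injective, and the
rest is elliptic Schauder theory \cite[Chapter 6]{gt}.)
\smallskip

\item[(R)] If $\vp$ is admissible and $|F(\vp)|_k<\infty$, then
$|\vp|_{k+2}<\infty$. (At each time, apply the elliptic Schauder estimates to
difference quotients of $\vp$, as in \cite[Lemma 17.16]{gt}.)
\smallskip

\item[(I)] If $|f|_k<\infty$ and $\dot f$ is bounded, then $f\in E^k$ after
decreasing $\alpha$. (Interpolation between $C^0$ and $C^{k,\alpha}$ gives
$\|f(t)-f(t')\|_{C^k}\le C|t-t'|^{\alpha/(k+\alpha)}$.)
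\end{itemize}

We now freeze the metric in (\ref{heat}) and in the first identity of
(\ref{id}). For admissible $\psi$, define $u$, $w$ and $S\psi$ successively by
\begin{equation}\label{S}
\dot u=\Delta_\psi u+b(\psi)\, ,\quad u(0)=0\, ;\qquad\quad
A_\psi w=\dot u\, ;\qquad\quad S\psi=\int_0^tw\, .
\end{equation}
By (P) and (E), $|w|_2$ is finite. The Arzel\`a-Ascoli theorem and the
injectivity of $A_{\psi(t)}$ then show that $w$ is a continuous path in
$C^2(M)$. So $S\psi$ is a well-defined element of $E^2$.

\section{Local solvability of the flow}\label{loc}

\subsection{Fixed points and their regularity}
The definition of $S$ imposes no relation between $u$ and the volume form. At a
fixed point the relation comes back, and it yields smoothness.

\begin{proposition}\label{fix}
Every solution of {\rm (\ref{flow})} on $[0,T]$ is a fixed point of $S$.
Conversely, every admissible fixed point of $S$ is a solution, and is smooth on
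$M\times[0,T]$.
\end{proposition}

{\it Proof}. If $\vp$ is a solution and $\psi=\vp$, then $u=F(\vp)$ by
(\ref{heat}). By (\ref{id}) and the normalization, $A_\vp\dot\vp=\dot u$. Hence
$w=\dot\vp$ and $S\vp=\vp$.

Conversely, let $S\vp=\vp$. Then $\vp(0)=0$ and
$\dot u=A_\vp\dot\vp=\partial_t\big(F(\vp)+\int\vp\,d\mu\big)$, so
\begin{equation}\label{ma}
u=F(\vp)+\int_M\vp\,d\mu\, .
\end{equation}
Suppose that $\vp\in E^{k+2}$, as is the case for $k=0$. Then $b(\vp)\in E^k$,
and $u\in E^{k+2}$ by (P). By (\ref{ma}) and (R), $|\vp|_{k+4}$ is finite.
Since $\dot\vp=w$ is bounded, (I) gives $\vp\in E^{k+4}$ with a smaller
$\alpha$. By induction, $\vp$ is a continuous path in every $C^k(M)$.

Substituting (\ref{ma}) into (\ref{S}) and using (\ref{id}), we obtain
\begin{equation}\label{ode}
A_\vp\dot\vp=\Delta_\vp F(\vp)+b(\vp)=\tfrac12(\pi_\vp s_\vp-s_\vp)\, .
\end{equation}
By (E), this expresses $\dot\vp\in C^{k+2,\alpha}$ as a smooth function of
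$\vp\in C^{k+4,\alpha}$, for every $k$. So $\vp$ has time derivatives of all
orders in every $C^k(M)$. Finally, integrating (\ref{ode}) against $d\mu_\vp$
gives $\int\dot\vp\,d\mu=0$. Thus $\vp$ is normalized, and (\ref{ode}) reduces
to (\ref{heat}). \qed

\subsection{The contraction argument}
Fix $\alpha$. Choose $\varepsilon>0$, independent of $T$, such that
$\om_\psi\ge\frac12\om$ for all $\psi$ in the ball
$B=\{\psi\in E^2:\|\psi\|_2\le\varepsilon\}$.

\begin{proposition}\label{con}
For all sufficiently small $T$, the map $S$ is a contraction of $B$ into
itself.
\end{proposition}

{\it Proof}. Let $T\le1$ and $\psi,\psi'\in B$, and put
$\delta=\|\psi-\psi'\|_2$. The constants below are independent of $T$, $\psi$
and $\psi'$. The function $b(\psi)$ and the coefficients of $\Delta_\psi$ are
affine in $d\psi$ and the inverse metric $g_\psi^{-1}$. The latter is bounded
in the norm $\|\cdot\|_0$, and
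$g_\psi^{-1}-g_{\psi'}^{-1}=g_\psi^{-1}(g_{\psi'}-g_\psi)g_{\psi'}^{-1}$. So
in that norm $b(\psi)$ and the coefficients are bounded by $C$, and change by
at most $C\delta$ when $\psi$ is replaced by $\psi'$. In particular, (P) and
(E) give
$$\|u\|_2+\|\dot u\|_0+|w|_2\le C\, ,$$
and likewise for the functions $u'$, $w'$ attached to $\psi'$. The differences
satisfy
\begin{align*}
(\partial_t-\Delta_\psi)(u-u')&=(\Delta_\psi-\Delta_{\psi'})u'+b(\psi)-b(\psi')\, ,\\
A_\psi(w-w')&=\dot u-\dot u'-(\Delta_\psi-\Delta_{\psi'})w'\, .
\end{align*}
Applying (P) to the first equation, we get $\|\dot u-\dot u'\|_0\le C\delta$.
Applying (E) to the second, we get $|w-w'|_2\le C\delta$. By (\ref{int}),
$$\|S\psi\|_2\le C\sqrt T\, ,\qquad
\|S\psi-S\psi'\|_2\le C\sqrt T\,\|\psi-\psi'\|_2\, .$$
It suffices to take $C\sqrt T\le\min\{\varepsilon,\frac12\}$. \qed
\medskip

Simanca's theorem now follows.

\begin{theorem}\label{main}
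Let $\Omega$ be a K\"ahler class on a closed complex manifold $(M,J)$, and $G$
a maximal compact subgroup of ${\rm Aut}(M,J)$. For every $\om\in\MG$ there is
a $T>0$ such that
$$\partial_t\om_t=-\rho_t+\Pi_t\rho_t\, ,\qquad\om_0=\om\, ,$$
has a solution $\om_t\in\MG$ that is smooth on $M\times[0,T]$. Any two
solutions with the same initial metric agree for as long as both are defined.
\end{theorem}

{\it Proof}. Proposition \ref{con} provides a fixed point of $S$, which is a
smooth solution by Proposition \ref{fix}. By the same proposition, any two
solutions are smooth fixed points of $S$. On a short enough interval both lie
in $B$, by (\ref{int}), and so they coincide there. If $t_0$ is the supremum of
the times up to which they coincide, and both are defined beyond $t_0$, the
same argument with initial metric $\om_{t_0}$ gives a contradiction. \qed

\subsection{The lifespan}
The curvature criterion that accompanies the theorem in \cite{si} follows from
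Proposition \ref{fix} and the classical a priori estimates for the
Monge-Amp\`ere equation, which have not been needed so far. Ricci bounds are
exploited in a similar way in \cite{ch,cz}.

\begin{corollary}\label{life}
Each $\om\in\MG$ determines a unique maximal solution, defined on an interval
$[0,T)$ with $0<T\le\infty$. If $T$ is finite, then
$$\limsup_{t\to T}\,\max_M|\rho_t|_{\om_t}=\infty\, ,$$
and consequently the same holds for the full curvature tensor.
\end{corollary}

{\it Proof}. The first assertion is immediate from Theorem \ref{main}. Suppose
that $T<\infty$ and $-K\om_\vp\le\rho_\vp\le K\om_\vp$ on $[0,T)$. We write
$F=F(\vp)$; all bounds below are uniform in $t$.

By Lemma \ref{fm}, $X$ vanishes at the extrema of $\pi_\vp s_\vp$, and so
$\pi_\vp s_\vp=\theta$ there. Hence $|\pi_\vp s_\vp|\le\max|\theta|$. It follows
that $\dot F=\frac12(\pi_\vp s_\vp-s_\vp)$ is bounded, and so is $F$. Yau's
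$C^0$ estimate \cite{ya} bounds a normalized potential in terms of $\max|F|$,
so $\vp$ is bounded as well.

Since $\rho_\vp\ge-K\om_\vp$, the Chern-Lu inequality \cite{lu},
\cite[\S7]{jmr} states that
$\Delta_\vp\log\tr_\vp\om\ge-K-\Lambda\tr_\vp\om$, where $\Lambda\ge0$ depends
only on the curvature of $\om$. As $\Delta_\vp\vp=n-\tr_\vp\om$,
$$\Delta_\vp\big(\log\tr_\vp\om-(\Lambda+1)\vp\big)\ge
\tr_\vp\om-K-n(\Lambda+1)\, .$$
The maximum principle bounds $\tr_\vp\om$. With the bound on $F$, this gives
$C^{-1}\om\le\om_\vp\le C\om$. Now $\Delta F=\tr(\rho-\rho_\vp)$ is bounded,
so $F$ is bounded in $C^1(M)$. By the Evans-Krylov estimate in the form of
\cite{wa}, bounds on $\|\vp\|_{C^0}$, $\Delta\vp$ and $\|F\|_{C^1}$ imply a
bound on $\|\vp\|_{C^{2,\alpha}}$ for some $\alpha\in(0,1)$.

By (\ref{ode}), $A_\vp(\dot\vp-F)=b(\vp)-\int F\,d\mu$, so (E) bounds
$\dot\vp$. By (I), $\vp$ extends to an admissible element of $E^2$ on the
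closed interval $[0,T]$. The value of $S\vp$ at time $t$ depends only on
$\vp|_{[0,t]}$. Hence $S\vp=\vp$ for $t<T$, and by continuity for $t=T$.
Proposition \ref{fix} shows that $\vp$ is smooth up to time $T$. Theorem
\ref{main}, with initial metric $\om_{\vp(T)}$, then prolongs the solution,
contrary to maximality. \qed

\section{Further remarks}
The proof of Theorem \ref{main} uses little about $b(\vp)$: it is a smooth
pointwise function of at most two derivatives of $\vp$, and
$\int b(\vp)\,d\mu_\vp=0$. Dropping the invariance and taking
$b(\vp)=\frac12\bar s-\tr_\vp\rho$, we obtain local existence and uniqueness
for the pseudo-Calabi flow with smooth initial data. We do not recover the
extension to $C^{2,\alpha}$ initial potentials that \cite{cz} proves for that
flow.

In Corollary \ref{life}, blow-up means that the curvature is unbounded on
$[0,T)$; no claim is made about its lower limit. For the pseudo-Calabi flow,
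existence for all time has very recently been announced by Chen, Cheng and Xu,
and by Tian and Zheng; see \cite{tz} and its introduction. By (\ref{heat}), the
extremal flow differs from that flow only by the source term
$\frac12(\pi_\vp s_\vp-\bar s)$, which is bounded independently of $\vp$. It
is natural to ask whether their estimates extend to it. We have not examined
this question.

\end{document}
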